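\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bN}{\mathbf{N}}
\allowdisplaybreaks

\begin{document}

\title[Concentration on a hypersurface]{Solutions concentrating on a hypersurface for the higher order prescribed curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prescribed curvature problem of order $2m$ on $\Sp^N$, in the form
\[
(-\Delta)^m u=K(y)u^{\frac{N+2m}{N-2m}},\qquad u>0,\qquad u\in D^{m,2}(\R^N),
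\]
where $K$ is fixed and has a closed hypersurface $\Sigma$ of local maxima, with order of flatness $l\in(\frac{N-2m}2,N-2m)$. The function $K$ determines a weighted equilibrium measure on $\Sigma$. If its density is regular and has a connected positivity set, we construct for every large $k$ a solution with $k$ bubbles, and the bubbles are asymptotically distributed according to this measure. No symmetry is used. For radial $K$ the hypothesis always holds, and the energy spreads uniformly over a whole $(N-1)$-dimensional sphere. We also prove a priori estimates which show that these solutions have the largest order of energy that their height allows. The construction is new for the scalar curvature problem $m=1$ as well.

\vspace{2mm}
\noindent\textbf{Keywords:} Prescribed curvature, polyharmonic operators, concentration on hypersurfaces, equilibrium measure.

\vspace{2mm}
\noindent\textbf{AMS Subject Classification:} 35J91, 35B44, 35J30, 31B15.
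\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $m\ge1$ and $N>2m$ be integers, and let $m^*=\frac{2N}{N-2m}$. Prescribing the $Q$-curvature of order $2m$ in the conformal class of the round sphere amounts to solving
\begin{equation}\label{sphere}
D^m\tilde u=\widetilde K\,\tilde u^{m^*-1},\quad \tilde u>0\quad\text{on }\Sp^N,\qquad
D^m=\prod_{i=1}^m\Big(-\Delta_{\Sp^N}+\tfrac14(N-2i)(N+2i-2)\Big).
\end{equation}
We write $s=N-2m$ and $p=m^*-1$. In stereographic coordinates, the function $u=(\frac{2}{1+|y|^2})^{s/2}\tilde u$ satisfies
\begin{equation}\label{pr}
(-\Delta)^mu=K(y)u^{p},\quad u>0\quad\text{in }\R^N,\qquad u\in D^{m,2}(\R^N).
\end{equation}
When $K\equiv1$, the solutions are the bubbles (see \cite{CLO,Li2})
\[
U_{\xi,\Lambda}(y)=c_{N,m}\Big(\frac{\Lambda}{1+\Lambda^2|y-\xi|^2}\Big)^{s/2},\qquad \xi\in\R^N,\ \Lambda>0.
\]
We put $U=U_{0,1}$.

For $m=1$, \eqref{sphere} is the Nirenberg problem. Y.Y. Li \cite{Li1} proved that the energy of its solutions is bounded when $\widetilde K$ is positive and flat of order at least $N-2$ at its critical points. With less flatness the energy may be unbounded \cite{CL2}. Wei and Yan \cite{WY} showed that this happens for every radial $K$ such that
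\begin{equation}\label{radial}
K(y)=1-c_0\big||y|-r_0\big|^l+o\big(\big||y|-r_0\big|^l\big)\quad\text{as }|y|\to r_0,\qquad c_0,r_0>0,
\end{equation}
with $2\le l<N-2$ and a remainder of higher power. Their solutions have $k$ bubbles at the vertices of a regular polygon. Peng, Wang and Wei \cite{PWW} weakened the symmetry assumption. Guo, Musso, Peng and Yan \cite{GMPY} glued two polygons in orthogonal planes, and Duan, Musso and Wei \cite{DMW} used two parallel polygons close to the equator. Estimates for many bubbles in general position were developed by Leung \cite{Le}.

For general $m$, the compactness theory is due to Jin, Li and Xiong \cite{JLX}, and the polygonal solutions to Guo and Li \cite{GL}. Gao, Guo and Hu \cite{GGH} constructed double-tower solutions, with bubbles on two parallel polygons, when $l\ge2$ exceeds a threshold slightly below $s/2$. The aim of \cite{DMW,GGH} was to find patterns of concentration which are not planar. In the limit, however, all the solutions of \cite{WY,PWW,GMPY,DMW,GL,GGH} concentrate on one or two circles, although the maximum set in \eqref{radial} has dimension $N-1$. In each case, symmetry reduces the problem to a fixed number of unknowns.

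In this paper we show that the bubbles can fill the whole maximum set, and we determine the law of their distribution. As far as we know, these are the first solutions of \eqref{pr}, for a fixed $K$, whose energy spreads over a hypersurface.

Let $\Sigma\subset\R^N$ be a smooth closed connected hypersurface, with unit normal $\bn$ and area measure $d\sigma$. Throughout,
\[
\frac s2<l<s,\qquad q=\frac{2l}{s}\in(1,2).
\]
We make two assumptions.

\medskip
\noindent$(\mathbf K)$: $K$ is bounded and continuous in $\R^N$, and for some $h_0>0$,
\[
K(x+h\bn(x))=1-|h|^l\,b(x,h),\qquad x\in\Sigma,\ |h|\le h_0,
\]
where $h\mapsto b(\cdot,h)$ is continuous with values in $C^2(\Sigma)$, and $a:=b(\cdot,0)>0$.

\medskip
\noindent$(\mathbf E)$: There are a probability measure $\mu=\rho\,d\sigma$ on $\Sigma$ and a constant $\mathcal E>0$ such that $\rho$ is continuous, $\Omega=\{\rho>0\}$ is connected, $\rho\in C^\infty(\Omega)$, and
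\begin{equation}\label{frostman}
\int_\Sigma\frac{\big(a(x)a(x')\big)^{-1/q}}{|x-x'|^{s}}\,d\mu(x')\ \ge\ \mathcal E\quad\text{for }x\in\Sigma,\quad\text{with equality for }x\in\Omega.
\end{equation}

\medskip
The kernel in \eqref{frostman} is integrable, because $s<N-1$. It therefore has a unique probability measure of least energy, the \emph{weighted equilibrium measure}, and \eqref{frostman} is Frostman's characterization of that measure \cite{La,BHS}. So $(\mathbf E)$ is a condition of regularity and connectedness on a measure which always exists. Set
\[
A(z)=\frac1{p+1}\int_{\R^N}|y_N+z|^lU^{p+1},\qquad B=c_{N,m}\int_{\R^N}U^p,\qquad
\Lambda_0=\Big(\frac{B\mathcal E}{qA(0)}\Big)^{\frac1{s-l}}.
\]
Our main result is the following.

\begin{theorem}\label{main1}
Suppose that $(\mathbf K)$ and $(\mathbf E)$ hold. Then for every sufficiently large integer $k$, problem \eqref{pr} has a solution
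\[
u_k=(1+o(1))\sum_{j=1}^kU_{\xi_j,\Lambda_j},
\]
where $o(1)\to0$ uniformly in $\R^N$ as $k\to\infty$. If $x_j$ is the point of $\Sigma$ nearest to $\xi_j$, then, uniformly in $j$,
\[
\Lambda_j=\big(\Lambda_0\,a(x_j)^{1/l}+o(1)\big)k^{\frac1{s-l}},\qquad \Lambda_j|\xi_j-x_j|\to0.
\]
Moreover, in the sense of measures,
\[
\frac1k\sum_{j=1}^k\delta_{x_j}\rightharpoonup\mu,\qquad
\frac1k\,u_k^{m^*}dy\rightharpoonup\Big(\int_{\R^N}U^{m^*}\Big)\mu.
\]
Finally, $u_k\to0$ locally uniformly away from the subset of $\Sigma$ where equality holds in \eqref{frostman}.
\end{theorem}

If $K$ is radial, then $(\mathbf E)$ holds with the uniform measure, by rotation invariance. This gives at once:

\begin{theorem}\label{main2}
Let $K$ be bounded, continuous and radial, and let \eqref{radial} hold with $s/2<l<s$. Then for every large $k$, problem \eqref{pr} has a solution $u_k$ with $k$ bubbles, and $u_k^{m^*}dy/\int u_k^{m^*}$ converges to the uniform probability measure on $\{|y|=r_0\}$. In particular, the blow-up set of $(u_k)$ is this whole sphere.
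\end{theorem}

For instance, the polynomial $\widetilde K=1-\frac12\zeta_6^2$ on $\Sp^5\subset\R^6$ is the scalar curvature of a sequence of conformal metrics whose volume equidistributes over the equator $\Sp^4$.

Condition $(\mathbf E)$ also holds in many situations without symmetry. If $m=1$ and $a$ is constant, it holds for every $\Sigma$: then $\mu$ is the electrostatic equilibrium measure, whose density is smooth and, by Hopf's lemma, positive. For any $m$ and $\Sigma$, let $\Omega\subset\Sigma$ be a nonempty connected open set. Take a smooth $\rho_0\ge0$ with $\{\rho_0>0\}=\Omega$, and a smooth $\chi_0:\Sigma\to(0,1]$ with $\{\chi_0=1\}=\overline\Omega$. If
\[
a(x)^{1/q}=\chi_0(x)\int_\Sigma|x-x'|^{-s}\rho_0(x')\,d\sigma(x'),
\]
then $(\mathbf E)$ holds with $\rho$ proportional to $a^{1/q}\rho_0$, and the blow-up set is exactly $\overline\Omega$.

The bubbles in Theorem \ref{main1} have $\Lambda_j\asymp k^{1/(s-l)}$, while those of \cite{WY,GL,DMW,GGH} have $\Lambda_j\asymp k^{s/(s-l)}$. Our last result shows that the new rate is extremal among all solutions. For $x\in\Sp^N$, let $K_x$ denote $\widetilde K$ in stereographic coordinates with origin at $x$. We use a variant of the flatness condition of \cite{Li1}.

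\medskip
\noindent$(\mathbf F)$: There are vectors $g_x\in\R^N$ such that, for every $\epsilon>0$, all $x\in\Sp^N$ and all $y\in\R^N$,
\[
|K_x(y)-K_x(0)-g_x\cdot y|\le\epsilon|g_x||y|+C_\epsilon|y|^l.
\]

For $l\le2$, every $C^2$ function satisfies $(\mathbf F)$. For any $l$, it is satisfied if $\widetilde K$ is smooth and has no critical points outside finitely many disjoint closed submanifolds, and near each of them $\widetilde K=\mathrm{const}\pm|\varphi|^l$ with $\varphi$ a smooth defining submersion.

\begin{theorem}\label{main3}
Let $\widetilde K$ be positive and continuous, and let $(\mathbf F)$ hold. Then all solutions of \eqref{sphere} satisfy
\begin{equation}\label{harnack}
\big(\max\tilde u\big)^{\frac{2l}s-1}\min\tilde u\le C,\qquad
\int_{\Sp^N}\tilde u^{m^*}\le C\big(\max\tilde u\big)^{2-\frac{2l}s}.
\end{equation}
If $(\mathbf K)$ and $(\mathbf E)$ also hold, then the solutions of Theorem \ref{main1} satisfy both reverse inequalities, with another constant. Hence neither exponent can be improved, even for this fixed $\widetilde K$.
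\end{theorem}

For $m=1$, Harnack inequalities under flatness conditions go back to Chen and Lin \cite{CL1,Lin}, who used moving planes. We include a short proof of \eqref{harnack} for all $m$, but the main point of Theorem \ref{main3} is its sharpness.

We do not treat $l\le s/2$, and the theorems do not extend in this form to $l<s/2$ or to $l=s$. If $\widetilde K>0$, integrating \eqref{sphere} gives $\int\tilde u^p\le C$, and so $\sum_j\Lambda_j^{-s/2}\le C$. This rules out the rate $k^{1/(s-l)}$ when $l<s/2$. For $m=1$ and $l=s$, Ji and Pu \cite{JP} found a function $K$ with a sphere of maxima for which \eqref{pr} has only finitely many solutions.

Let us describe the proof of Theorem \ref{main1}. We use $k$ as the large parameter, as in \cite{WY}, and reduce the problem in a weighted sup norm, as in \cite{dPFM}. All $k(N+1)$ parameters remain as unknowns. On a polygon, a bubble interacts mainly with its neighbours. On a hypersurface it feels mainly the mean field of all the others, and the reduced energy is a discrete Riesz energy with variable charges. We would like to minimize in the charges and then maximize in the positions. Related variational schemes for many bumps appear in \cite{LNW,CPS}. The obstacle here is that the energy need not be convex in the charges, since finitely many long waves may be unstable. We remove it by a change of variables: each variation of the charges is accompanied by a flow on $\Sigma$ which cancels its long waves. A comparison argument, modelled on the classical one for Fekete points, then keeps the bubbles apart. The scheme needs second derivatives of the remainder, uniformly in $k$. We obtain these from Cauchy's estimates, by carrying out the reduction with complex parameters.

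Section \ref{sec2} contains the reduction. Theorems \ref{main1} and \ref{main3} are proved in Sections \ref{sec3} and \ref{sec4}. The energy is expanded in Appendix \ref{appA}, and the basic estimates are collected in Appendix \ref{appB}.

\section{Finite dimensional reduction}\label{sec2}

Let $Gf(y)=\gamma\int_{\R^N}|y-y'|^{-s}f(y')\,dy'$ be the inverse of $(-\Delta)^m$. Put
\begin{equation}\label{scales}
\bar t=\Big(\frac{qA(0)}{B\mathcal Ek}\Big)^{\frac1{2-q}},\qquad V=k\bar t,\qquad\omega(y)=(1+|y|)^{-s}.
\end{equation}
Since $1<q<2$, we have $V\asymp\bar t^{\,q-1}\to0$ as $k\to\infty$.

Fix a large constant $C_0$. A configuration $(\bx,\bt,\bz)\in\Sigma^k\times\R^k\times\R^k$ is \emph{admissible} if, for all $i$,
\begin{equation}\label{adm}
\frac1k\sum_{j\ne i}|x_i-x_j|^{-s}\le C_0,\qquad0\le t_i\le C_0\bar t,\qquad\sum_jt_j\ge\frac V{C_0},\qquad|z_i|\le1.
\end{equation}
We then set
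\[
r_j=t_j^{2/s},\qquad\xi_j=x_j+r_jz_j\bn(x_j),\qquad U_j=U_{\xi_j,1/r_j},\qquad W=\sum_jU_j.
\]
Indices with $t_j=0$ are omitted; they occur only in Lemma \ref{A2}. Otherwise $(x_j,t_j,z_j)$ are local coordinates for $(\xi_j,r_j)$.

All constants and all terms $o(1)$ are uniform over admissible configurations. The \emph{$i$-th core} is the ball $B(x_i,Rr_i)$, where $R$ is a large number. In estimates which involve the cores, we first let $k\to\infty$ and then $R\to\infty$.

Regarding $(\xi_j,r_j)$ as independent variables, let
\[
Z_{j0}=r_j\frac{\partial U_j}{\partial r_j},\qquad Z_{j\alpha}=r_j\frac{\partial U_j}{\partial\xi_j^\alpha}\quad(1\le\alpha\le N),\qquad
\ell_{j\alpha}(\phi)=\frac1{t_j}\int pU_j^{p-1}Z_{j\alpha}\phi.
\]
Then $|Z_{j\alpha}|\le CU_j$, $Z_{j\alpha}=G(pU_j^{p-1}Z_{j\alpha})$ and $|\ell_{j\alpha}(\phi)|\le C\|\phi\|_\infty$. Also
\[
\int pU_j^{p-1}Z_{j\alpha}Z_{j\alpha'}=\kappa_\alpha\delta_{\alpha\alpha'}
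\]
with constants $\kappa_\alpha>0$. Let $Z_0,\dots,Z_N$ be the corresponding functions for $U$. We use the nondegeneracy of $U$ in the form
\begin{equation}\label{nondeg}
\int U^p|\phi|<\infty,\quad\phi=G(pU^{p-1}\phi)\quad\Longrightarrow\quad\phi\in\operatorname{span}\{Z_0,\dots,Z_N\}.
\end{equation}
Indeed, $\phi/U$ is then an integrable eigenfunction of $D^m$ on $\Sp^N$, and its eigenvalue is that of the spherical harmonics of degree one.

Let $\mathbb X$ be the space of continuous functions with $\|\phi\|_*=\sup|\phi|/\omega<\infty$. For $c=(c_{j\alpha})$ write $|c|=\max|c_{j\alpha}|$. We first solve the projected problem
\begin{equation}\label{proj}
\phi=G\Big(K(W+\phi)^p-\sum_jU_j^p\Big)+\sum_{j,\alpha}c_{j\alpha}t_jZ_{j\alpha},\qquad\ell_{j\alpha}(\phi)=0\quad\text{for all }j,\alpha.
\end{equation}
Its linear part is
\[
\mathcal L(\phi,c)=\Big(\phi-G(pKW^{p-1}\phi)-\sum_{j,\alpha}c_{j\alpha}t_jZ_{j\alpha},\ \big(\ell_{j\alpha}(\phi)\big)_{j,\alpha}\Big).
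\]

\begin{lemma}\label{linear}
For large $k$, the operator $\mathcal L$ is invertible, and $\mathcal L^{-1}$ is uniformly bounded for the norm $\|\phi\|_*+|c|$.
\end{lemma}

\begin{proof}
On $\Sp^N$, the map $\phi\mapsto G(KW^{p-1}\phi)$ becomes a weakly singular integral operator acting on bounded functions. So $\mathcal L$ is a compact perturbation of the identity, and it suffices to prove an a priori bound. Suppose that $k\to\infty$, $\|\phi\|_*+|c|=1$ and $\mathcal L(\phi,c)\to0$.

Apply $\ell_{i\alpha}$ to the first component. By Lemma \ref{B2},
\begin{equation}\label{almost}
\int U_i\,|KW^{p-1}-U_i^{p-1}|\,\omega=o(t_i).
\end{equation}
Therefore
\[
\ell_{i\alpha}\big(\phi-G(pKW^{p-1}\phi)\big)=\frac p{t_i}\int Z_{i\alpha}(U_i^{p-1}-KW^{p-1})\phi=o(1).
\]
By \eqref{inter} and \eqref{adm},
\begin{equation}\label{gram}
\ell_{i\alpha}\Big(\sum_{j,\alpha'}c_{j\alpha'}t_jZ_{j\alpha'}\Big)=\kappa_\alpha c_{i\alpha}+O(\bar tV|c|).
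\end{equation}
Hence $|c|\to0$. By \eqref{tU}, it follows that $\|\phi-G(pKW^{p-1}\phi)\|_*\to0$, while $\|\phi\|_*\to1$.

By \eqref{kato1}, a point where $|\phi|\ge\omega/2$ lies within distance $Cr_i$ of some $x_i$. By \eqref{kato2} and the Arzel\`a--Ascoli theorem, a subsequence of $\phi(\xi_i+r_i\,\cdot)$ converges locally uniformly to a bounded function $\hat\phi\not\equiv0$. The limit satisfies $\hat\phi=G(pU^{p-1}\hat\phi)$ and $\int U^{p-1}Z_\alpha\hat\phi=0$ for all $\alpha$. This contradicts \eqref{nondeg}.
\end{proof}

Problem \eqref{proj} reads $\mathcal L(\phi,c)=(G(\bl+\bN(\phi)),0)$, where
\[
\bl=KW^p-\sum_jU_j^p,\qquad\bN(\phi)=K\big[(W+\phi)^p-W^p-pW^{p-1}\phi\big].
\]
For a large constant $C_1$, let
\[
\mathcal A=\{\phi\in\mathbb X:\ \|\phi\|_*\le C_1V,\ |\phi|\le W/4\}.
\]

\begin{lemma}\label{error}
We have $|\bl|\le CVW^{p-1}\omega$. For $\phi,\phi'\in\mathcal A$,
\[
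\|G(\bN(\phi)-\bN(\phi'))\|_*\le o(1)\|\phi-\phi'\|_*,\qquad\int U_i|\bN(\phi)|=o(t_iV).
\]
\end{lemma}

\begin{proof}
Let $x_i$ be a point of the configuration nearest to $y$. By \eqref{sums}, both $|W^p-U_i^p|$ and $\sum_{j\ne i}U_j^p$ are at most $CVW^{p-1}\omega$ at $y$. Also $|K-1|\le C\min\{1,|y-x_i|^l\}$, and
\[
|y-x_i|^lU_i\le Ct_ir_i^{l-s}=Ct_i^{q-1}\le CV.
\]
Hence
\begin{equation}\label{KW}
|K-1|W\le CV\omega,
\end{equation}
which gives the bound on $\bl$. Next,
\[
|\bN(\phi)-\bN(\phi')|\le CC_1\frac{V\omega}W\,W^{p-1}|\phi-\phi'|.
\]
The function $V\omega/W$ is bounded and tends to zero on the cores, so Lemma \ref{B2} gives the other two estimates.
\end{proof}

\begin{proposition}\label{solve}
For large $k$, problem \eqref{proj} has a unique solution with $\phi\in\mathcal A$. It depends smoothly on the parameters $(\xi_j,r_j)$, and
\[
\|\phi\|_*+|c|\le CV,\qquad|\phi|\le o(1)W.
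\]
\end{proposition}

\begin{proof}
For $\phi\in\mathcal A$, let $(\phi^+,c)=\mathcal L^{-1}(G(\bl+\bN(\phi)),0)$. By Lemmas \ref{linear} and \ref{error}, $\|\phi^+\|_*+|c|\le CV$ for large $k$, with $C$ independent of $C_1$. We take $C_1=2C$. Insert this bound in the equation for $\phi^+$, and use \eqref{tU} and \eqref{kato1}. With $x_i$ nearest to $y$, we get
\[
|\phi^+(y)|\le CV\Big[\Big(1+\frac{|y-x_i|}{r_i}\Big)^{-1/2}+o(1)\Big]\omega(y).
\]
Since $V\omega\le CW$ everywhere and $V=o(W)$ on the cores, $|\phi^+|\le o(1)W$. So $\phi\mapsto\phi^+$ maps $\mathcal A$ into its interior, and it is a contraction by Lemma \ref{error}. Smoothness follows from the implicit function theorem, since $W+\phi$ is comparable to $W$.
\end{proof}

The function $u=W+\phi$ is positive. It is the potential of a function which is $O(\omega^p)$, so it belongs to $D^{m,2}(\R^N)$. Define
\[
F(\bx,\bt,\bz)=I(W+\phi),\qquad I(u)=\frac12\int|(-\Delta)^{m/2}u|^2-\frac1{p+1}\int K|u|^{p+1}.
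\]
By \eqref{proj}, $I'(u)=\sum_{j,\alpha}c_{j\alpha}t_j\,pU_j^{p-1}Z_{j\alpha}$. Let $\partial$ be a combination of $r_i\partial_{r_i}$ and $r_i\partial_{\xi_i^\alpha}$ with bounded coefficients. Differentiating the orthogonality conditions gives
\begin{equation}\label{dF}
\partial F=I'(u)[\partial U_i]-t_i\sum_\alpha c_{i\alpha}\int\partial\big(pU_i^{p-1}Z_{i\alpha}\big)\phi.
\end{equation}
The last term is $O(t_i^2V|c|)$.

\begin{proposition}\label{crit}
For large $k$, if $(\bx,\bt,\bz)$ is a critical point of $F$, then $W+\phi$ solves \eqref{pr}.
\end{proposition}

\begin{proof}
Choose $\partial$ in \eqref{dF} so that $\partial U_i=Z_{i\alpha}$. As in \eqref{gram}, we obtain $0=\kappa_\alpha c_{i\alpha}+O(\bar tV|c|)$ for all $i$ and $\alpha$. Thus $c=0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec3}

Define
\[
\Gamma(x,x')=\frac{(a(x)a(x'))^{-1/q}}{\mathcal E\,|x-x'|^s},\qquad P_\mu(x)=\int_\Sigma\Gamma(x,x')\,d\mu(x').
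\]
By $(\mathbf E)$, the function $P_\mu$ is continuous, $P_\mu\ge1$ on $\Sigma$, and $P_\mu=1$ on $\overline\Omega$. For $\bx\in\Sigma^k$ and $v\in\R^k$, let
\[
P_i(\bx)=\frac1k\sum_{j\ne i}\Gamma(x_i,x_j),\qquad Q(\bx)=\frac1k\sum_iP_i(\bx),\qquad\|v\|^2=\frac1k\sum_iv_i^2.
\]
We call a sequence of configurations $\bx$, with $k\to\infty$, \emph{optimal} if $\limsup Q(\bx)\le1$. The properties of optimal sequences are listed in Lemma \ref{B3}.

We substitute $t_i=\bar t\,a(x_i)^{-1/q}\theta_i$ and write
\[
\mathcal F(\bx,\theta,\bz)=\frac{F(\bx,\bt,\bz)-kS}{B\mathcal EV^2},\qquad S=\frac mN\int U^{p+1}.
\]
The main part of $\mathcal F$ is
\[
\mathcal H(\bx,\theta,\bz)=\frac1{qk}\sum_i\theta_i^q\,\Phi(z_i)-\frac1{2k^2}\sum_{i\ne j}\Gamma(x_i,x_j)\theta_i\theta_j,\qquad\Phi=\frac A{A(0)}.
\]
The function $\Phi$ is smooth and even. Moreover $\Phi''(0)>0$, because
\[
A''(0)=-\frac l{p+1}\int|y_N|^{l-2}y_N\,\partial_N(U^{p+1})>0.
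\]

We now choose the flows which cancel the long waves. Let $T$ be the integral operator with kernel $\Gamma$ on $L^2(\mu)$. It is compact, since $\rho$ is bounded and $s<N-1$. Let $L_0^2(\mu)$ be the subspace of functions of mean zero. Since $C_c^\infty(\Omega)\cap L_0^2(\mu)$ is dense in $L_0^2(\mu)$, it contains an orthonormal family $e_1,\dots,e_D$ such that
\begin{equation}\label{high}
\langle f,Tf\rangle\le\frac{q-1}2\|f\|_{L^2(\mu)}^2\qquad\text{if }f\in L^2_0(\mu),\ f\perp e_1,\dots,e_D.
\end{equation}
Since $\Omega$ is connected and $\int\rho e_\nu\,d\sigma=0$, there are smooth vector fields $X_\nu$ with compact support in $\Omega$ such that
\[
\operatorname{div}_\Sigma(\rho X_\nu)=\rho e_\nu.
\]
For $\beta\in\R^D$, let $\psi_\beta$ be the time one map of $\sum_\nu\beta_\nu X_\nu$. It acts on each component of $\bx$. For $|\beta|\le1$, the kernel $\Gamma(\psi_\beta x,\psi_\beta x')$ and its first two derivatives in $\beta$ are $O(\Gamma(x,x'))$, and they are continuous off the diagonal.

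\begin{lemma}\label{cont}
Let $f\in L^2_0(\mu)$, $\dot\beta\in\R^D$ and $f_1=f-\sum_\nu\dot\beta_\nu e_\nu$. Then, as $\tau\to0$,
\[
\iint\Gamma(\psi_{\tau\dot\beta}x,\psi_{\tau\dot\beta}x')(1+\tau f(x))(1+\tau f(x'))\,d\mu\,d\mu=1+\tau^2\langle f_1,Tf_1\rangle+o(\tau^2).
\]
\end{lemma}

\begin{proof}
The push-forward of $(1+\tau f)\mu$ under $\psi_{\tau\dot\beta}$ has the form $(1+g_\tau)\mu$ with $g_\tau\in L^2_0(\mu)$. By the choice of $X_\nu$, we have $g_\tau/\tau\to f_1$ in $L^2(\mu)$. Since $T1=1$ on $\Omega$, the left side equals $1+\langle g_\tau,Tg_\tau\rangle$.
\end{proof}

The next proposition is proved in Appendix \ref{appA}. We fix $C_0$ so that all configurations occurring in it are admissible, and remain so when one $t_i$ is decreased to zero.

\begin{proposition}\label{expansion}
Let $\mathcal R=(\mathcal F-\mathcal H)(\psi_\beta\bx,\theta,\bz)$. The following hold uniformly for $\max_iP_i(\bx)\le3$, $|\beta|\le1$, $|\theta_i-1|\le\frac12$ and $|z_i|\le\frac12$.
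\begin{itemize}
\item[(i)] $|\mathcal R|+|\partial_\beta\mathcal R|=o(1)$, and $|\partial_{\theta_i}\mathcal R|+|\partial_{z_i}\mathcal R|=o(1/k)$.
\item[(ii)] The second derivative of $\mathcal R$ with respect to $(\beta,\theta,\bz)$ in the direction $(\dot\beta,v,w)$ is $o(1)(|\dot\beta|^2+\|v\|^2+\|w\|^2)$.
\item[(iii)] If two such configurations differ in only one point $x_i$, their values of $\mathcal R$ differ by $o(1/k)$.
\end{itemize}
\end{proposition}

For a small $\eta\in(0,\frac16]$, consider the compact sets
\begin{align*}
\mathcal O&=\{(\bx,\lambda)\in\Sigma^k\times\R:\ \max_iP_i(\bx)\le1+\eta,\ |\lambda-1|\le\eta\},\\
\mathcal I&=\Big\{(\vartheta,\bz)\in\R^k\times\R^k:\ \sum_i\vartheta_i=0,\ |\vartheta_i|\le\eta,\ |z_i|\le\eta\Big\}.
\end{align*}
Our change of variables is
\begin{equation}\label{change}
\mathcal G(\bx,\lambda;\vartheta,\bz)=\mathcal F(\psi_\beta\bx,\theta,\bz),\qquad
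\theta_i=\lambda+\vartheta_i,\qquad\beta_\nu=\frac1k\sum_i\vartheta_ie_\nu(x_i).
\end{equation}

\begin{lemma}\label{convex}
There are $\eta,c_1>0$ such that, for large $k$, the Hessian of $\mathcal G$ in $(\vartheta,\bz)$ satisfies
\[
D^2\mathcal G[(v,w),(v,w)]\ge c_1(\|v\|^2+\|w\|^2)\qquad\text{on }\mathcal O\times\mathcal I,\quad\text{whenever }\sum_iv_i=0.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\eta\to0$, $k\to\infty$ and $\|v\|^2+\|w\|^2=1$, along which the left side is at most $o(1)$. Then $\bx$ is optimal, $\max_iP_i\le1+o(1)$ and $\beta\to0$. Also $\theta_i\to1$ and $z_i\to0$ uniformly in $i$. Along a subsequence, $\|v\|$ converges and
\[
\frac1k\sum_iv_i\delta_{x_i}\rightharpoonup f\mu,\qquad f\in L^2_0(\mu),\qquad\|f\|_{L^2(\mu)}\le\lim\|v\|.
\]
Here we used the Cauchy--Schwarz inequality and Lemma \ref{B3}(i). The derivative of $\beta_\nu$ in the direction $v$ tends to $\dot\beta_\nu=\langle f,e_\nu\rangle$. So the function $f_1$ of Lemma \ref{cont} is the component of $f$ orthogonal to $e_1,\dots,e_D$.

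By Lemma \ref{B3}(iii), the second derivative of $k^{-2}\sum_{i\ne j}\Gamma(\psi_\beta x_i,\psi_\beta x_j)\theta_i\theta_j$ converges to the second derivative at $\tau=0$ of the integral in Lemma \ref{cont}. That derivative is $2\langle f_1,Tf_1\rangle$. Proposition \ref{expansion}(ii) and \eqref{high} now give
\begin{align*}
D^2\mathcal G[(v,w),(v,w)]&=(q-1)\|v\|^2+\frac{\Phi''(0)}q\|w\|^2-\langle f_1,Tf_1\rangle+o(1)\\
&\ge\frac{q-1}2\|v\|^2+\frac{\Phi''(0)}q\|w\|^2+o(1),
\end{align*}
a contradiction.
\end{proof}

We fix such an $\eta$, small enough that $\Phi''>0$ on $[-\eta,\eta]$. For $(\bx,\lambda)\in\mathcal O$, let
\[
\mathcal J(\bx,\lambda)=\min_{(\vartheta,\bz)\in\mathcal I}\mathcal G(\bx,\lambda;\vartheta,\bz).
\]
By Lemma \ref{convex}, the minimizer is unique, and so it depends continuously on $(\bx,\lambda)$. Hence $\mathcal J$ is continuous. At interior points of $\mathcal O$ it is differentiable, and its gradient is that of $\mathcal G$ in $(\bx,\lambda)$ at the minimizer.

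\begin{lemma}\label{inner}
Let $(\bx,\lambda)\in\mathcal O$, with $\bx$ optimal and $\lambda\to1$.
\begin{itemize}
\item[(i)] If $(\vartheta,\bz)\in\mathcal I$ and $\|\vartheta\|\to0$, then $\partial_\beta\mathcal F(\psi_\beta\bx,\theta,\bz)\to0$ along any sequence $\beta\to0$. Moreover, uniformly in $i$,
\begin{equation}\label{partials}
\begin{split}
k\,\partial_{\vartheta_i}\mathcal G&=\theta_i^{q-1}\Phi(z_i)-\frac1k\sum_{j\ne i}\Gamma(x_i,x_j)\theta_j+o(1),\\
k\,\partial_{z_i}\mathcal G&=\frac1q\theta_i^q\Phi'(z_i)+o(1).
\end{split}
\end{equation}
\item[(ii)] The minimizer satisfies $\|\vartheta\|+\|\bz\|\to0$, and $\mathcal J(\bx,\lambda)\to\frac1q-\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{B3}(iii) and Lemma \ref{cont} with $f=0$ show that $\partial_\beta\mathcal H\to0$. The value of $\beta$ in \eqref{change} tends to zero, and $\partial_{\vartheta_i}\beta=O(1/k)$. So (i) follows from Proposition \ref{expansion}(i).

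By Lemma \ref{B3}, $\min_iP_i\ge1-o(1)$ and $Q\to1$. Hence
\begin{equation}\label{mean}
\frac1k\sum_i|P_i(\bx)-1|\to0.
\end{equation}
The $P_i$ are bounded. So at $(\vartheta,\bz)=(0,0)$, the right sides of \eqref{partials} tend to zero in the norm $\|\cdot\|$. At that point we also have $\mathcal G\to\frac1q-\frac12$. Now (ii) follows from Lemma \ref{convex}.
\end{proof}

\begin{proposition}\label{outer}
Let $(\bx,\lambda)$ maximize $\mathcal J$ on $\mathcal O$. Then $\lambda\to1$ and $\max_iP_i(\bx)\le1+o(1)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\bx^0$ minimize $Q$ on $\overline\Omega{}^k$. Each $x_i^0$ minimizes $\sum_{j\ne i}\Gamma(\cdot,x_j^0)$ on $\overline\Omega$. Averaging this function against $\mu$ gives $P_i(\bx^0)\le1$. Thus $(\bx^0,1)\in\mathcal O$, and by Lemma \ref{inner}(ii),
\[
\frac1q-\frac12-o(1)\le\mathcal J(\bx,\lambda)\le\mathcal G(\bx,\lambda;0,0)=\frac{\lambda^q}q-\frac{\lambda^2}2Q(\bx)+o(1).
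\]
We have $\liminf Q\ge1$, and $\lambda^q/q-\lambda^2/2$ has a strict maximum at $\lambda=1$. Hence $\lambda\to1$ and $\bx$ is optimal.

\textbf{Step 2.} Suppose that for some $\kappa\in(0,\eta)$, the set
\[
J=\{i:\ P_i(\bx)>1+\kappa\}
\]
is nonempty along a subsequence. By \eqref{mean}, $n=|J|=o(k)$. We move all the points $x_i$ with $i\in J$.

The function $P=\frac1k\sum_j\Gamma(\cdot,x_j)$ satisfies $\int P\,d\mu=\frac1k\sum_jP_\mu(x_j)\to1$. By Markov's inequality, the $\mu$-measure of $\{P\le1+\kappa/12\}$ is bounded below. Put $d=N-1$. Since $\rho$ is bounded, there is $c_2>0$ such that $2k$ balls of radius $c_2k^{-1/d}$ cannot cover this set. So we can choose points $x_i'$ in it, for $i\in J$, at distance at least $c_2k^{-1/d}$ from each other and from all the $x_j$. Let $x_i'=x_i$ for $i\notin J$.

Let $x$ be any old or new point. Among the new points other than $x$, the $j$-th nearest one is at distance at least $C^{-1}(j/k)^{1/d}$ from $x$. Therefore
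\[
\frac1k\sum_{i\in J,\ x_i'\ne x}\Gamma(x,x_i')\le C\Big(\frac nk\Big)^{1-s/d}=o(1).
\]
It follows that
\[
P_i(\bx')\le P_i(\bx)+o(1)\quad(i\notin J),\qquad P_i(\bx')\le1+\frac\kappa{12}+o(1)\quad(i\in J).
\]
Thus $(\bx',\lambda)\in\mathcal O$ and $\bx'$ is optimal. If the points are moved one at a time, all intermediate configurations have $\max_iP_i\le3$.

\textbf{Step 3.} Let $(\vartheta,\bz)$ be the minimizer for $(\bx',\lambda)$, so that $\|\vartheta\|\to0$. Let $\beta$ and $\beta'$ be given by \eqref{change} for $(\bx,\vartheta)$ and $(\bx',\vartheta)$. Both tend to zero, and $|\beta-\beta'|\le Cn/k$. By maximality, Lemma \ref{inner}(i) and Proposition \ref{expansion}(iii),
\begin{align*}
0\ge\mathcal J(\bx',\lambda)-\mathc{J}(\bx,\lambda)&\ge\mathcal F(\psi_{\beta'}\bx',\theta,\bz)-\mathcal F(\psi_\beta\bx,\theta,\bz)\\
&=\mathcal H(\psi_\beta\bx',\theta,\bz)-\mathcal H(\psi_\beta\bx,\theta,\bz)+o(n/k).
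\end{align*}
Only pairs with an index in $J$ contribute to the last difference. Their total size is $O(n/k)$, and $\psi_\beta$ changes each of them by a factor $1+o(1)$. Let $w_j=\theta_j/2$ for $j\in J$, and $w_j=\theta_j$ otherwise. We obtain
\[
0\ge\frac1k\sum_{i\in J}\theta_i\Big[\frac1k\sum_{j\ne i}\Gamma(x_i,x_j)w_j-\frac1k\sum_{j\ne i}\Gamma(x_i',x_j')w_j\Big]+o(n/k).
\]
The weights satisfy $\frac13\le w_j\le2$ and $\|w-1\|\to0$. By Lemma \ref{B3}(ii), each bracket is at least $\kappa/3-\kappa/6-o(1)$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Let $(\bx,\lambda)$ maximize $\mathcal J$ on $\mathcal O$, and let $(\vartheta,\bz)$ be the corresponding minimizer. By Proposition \ref{outer}, $(\bx,\lambda)$ is an interior point of $\mathcal O$. So the derivatives of $\mathcal G$ in $(\bx,\lambda)$ vanish.

We claim that $(\vartheta,\bz)$ lies in the relative interior of $\mathcal I$. By Lemma \ref{inner}, the formulas \eqref{partials} apply. Minimality gives $z_i\partial_{z_i}\mathcal G\le0$, and so $\max_i|z_i|\to0$. Proposition \ref{outer} and Lemma \ref{B3}(ii) then show that
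\[
k\,\partial_{\vartheta_i}\mathcal G=\theta_i^{q-1}-1+o(1)\qquad\text{uniformly in }i.
\]
If $\vartheta\ne0$, let $\vartheta_i$ and $\vartheta_j$ be its largest and smallest components. We may decrease $\vartheta_i$ and increase $\vartheta_j$ by the same amount, so $\partial_{\vartheta_i}\mathcal G\le\partial_{\vartheta_j}\mathcal G$. Since $q>1$, this gives $\vartheta_i-\vartheta_j\to0$. As $\sum_i\vartheta_i=0$, we conclude that $\max_i|\vartheta_i|\to0$. The claim follows, and we have a critical point of $\mathcal G$.

The map $(\bx,\lambda,\vartheta,\bz)\mapsto(\psi_\beta\bx,\theta,\bz)$ has invertible differential at this point. Indeed, $\theta$ determines $(\lambda,\vartheta)$. For fixed $\theta$, a variation $\dot\bx$ changes $\beta$ by $o(1)\max_j|\dot x_j|$, and so it changes $\psi_\beta x_i$ by $D\psi_\beta\,\dot x_i+o(1)\max_j|\dot x_j|$. We thus have a critical point of $F$. By Propositions \ref{solve} and \ref{crit}, the function $u_k=W+\phi=(1+o(1))W$ solves \eqref{pr}.

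The points called $x_j$ in the theorem are the $\psi_\beta x_j$, and $\beta\to0$. Their empirical measure tends to $\mu$ by Lemma \ref{B3}(i). The statements on $\Lambda_j=t_j^{-2/s}$ and on $\xi_j$ follow from \eqref{scales}, since $\theta_j\to1$ and $z_j\to0$ uniformly. By \eqref{sums} and \eqref{kato3},
\[
\int\Big|W^{p+1}-\sum_jU_j^{p+1}\Big|\le CV\int W^p\omega\le CV^2,
\]
which gives the limit of $k^{-1}u_k^{m^*}dy$. Finally, $P_\mu(x_j)\le P_j(\bx)+o(1)\le1+o(1)$. So all the centres approach the set $\{P_\mu=1\}$, and $W=O(V)$ at a fixed distance from that set.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec4}

For the solutions of Theorem \ref{main1}, Lemma \ref{B1} gives
\[
\max\tilde u_k\asymp\bar t^{\,-1},\qquad\min\tilde u_k\asymp V\asymp\bar t^{\,q-1},\qquad\int\tilde u_k^{m^*}\asymp k\asymp\bar t^{\,q-2}.
\]
This proves the statement on sharpness. Integrating \eqref{sphere} gives $\min\tilde u\le C\int\tilde u^p$. So both inequalities in \eqref{harnack} follow from
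\begin{equation}\label{charge}
\int_{\Sp^N}\tilde u^p\le C(\max\tilde u)^{1-q}.
\end{equation}
It suffices to prove \eqref{charge} along a subsequence of any sequence of solutions with $\max\tilde u\to\infty$.

We use the following fact, which is obtained by splitting the kernel at a large radius. Suppose that the functions $f_n$ are locally uniformly bounded and $\int|f_n|\omega\le C$. Then $Gf_n$ is precompact in $C^1_{loc}$. If also $f_n\to f$ locally uniformly, then along a subsequence
\begin{equation}\label{const}
Gf_n\to Gf+c_\infty,\qquad c_\infty=\lim_{R\to\infty}\lim_{n\to\infty}G(f_n\mathbf 1_{\{|y|>R\}})(0).
\end{equation}

Take stereographic coordinates with origin at a maximum point $x$ of $\tilde u$. Put
\[
v(y)=K_x(0)^{\frac1{p-1}}r^{s/2}u(ry),\qquad\mathcal K(y)=\frac{K_x(ry)}{K_x(0)},
\]
where $r\to0$ is chosen so that $v(0)=U(0)$. Then $v=G(\mathcal Kv^p)$, $v\le v(0)$, and $\max\tilde u\asymp r^{-s/2}$. By \eqref{const}, $v$ converges to a solution of $v_\infty=G(v_\infty^p)+c_\infty$ with $c_\infty\ge0$. Since $G(v_\infty^p)$ is finite, $c_\infty=0$. The positive continuous solutions of $v_\infty=G(v_\infty^p)$ are the bubbles \cite{CLO,Li2}. Hence $v\to U$ in $C^1_{loc}$.

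Let $w=v-U$. By convexity,
\[
\mathcal N:=v^p-U^p-pU^{p-1}w\ge0.
\]
We claim that
\begin{equation}\label{claim}
\mathfrak a:=\int U^{p-1}|w|\,\omega+\int\mathcal N\omega+r|g_x|\le Cr^l.
\end{equation}
Suppose instead that $\mathfrak a/r^l\to\infty$. By $(\mathbf F)$, we have $|\mathcal K-1|\le C\mathfrak a(|y|+|y|^l)$. Along a subsequence, $(\mathcal K-1)/\mathfrak a\to e\cdot y$ locally uniformly, where $e=\lim rg_x/(K_x(0)\mathfrak a)$. Now
\[
w=Gf,\qquad f=\mathcal K(pU^{p-1}w+\mathcal N)+(\mathcal K-1)U^p,\qquad\int|f|\,\omega\le C\mathfrak a.
\]
For $R\ge1$, the average of $|\cdot-y'|^{-s}$ over $B(0,R)$ is at most $C\omega(y')$. Hence the average of $|w|$ over $B(0,R)$ is at most $C\mathfrak a$. Summing over dyadic annuli, we get
\begin{equation}\label{tight}
\int_{|y|>R}U^{p-1}|w|\,\omega\le C\mathfrak aR^{-2m}.
\end{equation}

On each fixed ball, $|f|\le C(|w|+\mathfrak a)$ and $\mathcal N\le Cw^2$. Finitely many applications of Young's convolution inequality improve the local $L^1$ bound on $w/\mathfrak a$ to a local $L^\infty$ bound. In particular $\mathcal N/\mathfrak a\to0$ locally uniformly. By \eqref{const} and \eqref{tight}, a subsequence of $w/\mathfrak a$ converges in $C^1_{loc}$ to a function $\hat w$ with $\int U^p|\hat w|<\infty$ and
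\[
\hat w=G\big(pU^{p-1}\hat w+(e\cdot y)U^p\big)+c_\infty,\qquad c_\infty\ge\frac1C\limsup\frac1{\mathfrak a}\int\mathcal N\omega.
\]
The last inequality uses $\mathcal N\ge0$ and $\inf\widetilde K>0$. Testing the equation with $pU^{p-1}Z_\alpha$ gives
\[
\int(e\cdot y)U^pZ_\alpha+c_\infty\int pU^{p-1}Z_\alpha=0,\qquad0\le\alpha\le N.
\]
Since $\int pU^{p-1}Z_0=\frac s2\int U^p$, the case $\alpha=0$ gives $c_\infty=0$. The other cases give $e=0$. We also have $\hat w(0)=0$ and $\nabla\hat w(0)=0$, so $\hat w=0$ by \eqref{nondeg}. In view of \eqref{tight}, each of the three terms in $\mathfrak a$ is then $o(\mathfrak a)$. This is absurd, and \eqref{claim} is proved.

Finally, $\omega(ry)\le r^{-s}\omega(y)$ and $l<s$. Therefore
\[
\int_{\Sp^N}\tilde u^p\le Cr^{s/2}\int v^p(y)\,\omega(ry)\,dy\le Cr^{s/2}(1+r^{-s}\mathfrak a)\le Cr^{l-s/2},
\]
which is \eqref{charge}.\qed

\appendix

\section{Energy expansions}\label{appA}

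For an admissible configuration, put
\[
M(\bx,\bt,\bz)=\sum_ia(x_i)A(z_i)t_i^q-\frac B2\sum_{i\ne j}\frac{t_it_j}{|x_i-x_j|^s},\qquad E=F-kS-M.
\]
With the substitution of Section \ref{sec3}, \eqref{scales} gives $M=B\mathcal EV^2\mathcal H$.

\begin{lemma}\label{A1}
If all $t_j>0$, then $E=o(V^2)$ and $|t_i\partial_{t_i}E|+|\partial_{z_i}E|=o(t_iV)$.
\end{lemma}

\begin{proof}
Let $V_i=c_{N,m}\sum_{j\ne i}t_j|x_i-x_j|^{-s}$. On the $i$-th core, $(\mathbf K)$ and Lemma \ref{B1} give
\begin{equation}\label{core}
\begin{gathered}
W=U_i+V_i+o(V),\qquad K-1=-a(x_i)|(y-x_i)\cdot\bn(x_i)|^l+o(r_i^l),\\
r_i^lU_i\le CV,\qquad V=o(U_i).
\end{gathered}
\end{equation}
We also note that
\begin{equation}\label{moments}
\frac1{p+1}\int|(y-x_i)\cdot\bn(x_i)|^lU_i^{p+1}=A(z_i)t_i^q,\qquad c_{N,m}\int U_i^p=Bt_i.
\end{equation}

By \eqref{proj}, $\int|(-\Delta)^{m/2}\phi|^2=\int(Ku^p-\sum_jU_j^p)\phi$. Hence
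\begin{equation}\label{density}
F-kS=\int\mathfrak e,\qquad
\mathfrak e=\frac u2\sum_jU_j^p+\frac12Ku^p\phi-\frac{Ku^{p+1}}{p+1}-\frac mN\sum_jU_j^{p+1}.
\end{equation}
The density $\mathfrak e$ differs from its value at $\phi=0$ by $-\frac12\bl\phi+O(W^{p-1}|\phi|^2)$, which is $O(V^2W^{p-1}\omega^2)$. Using $\frac12-\frac1{p+1}=\frac mN$, \eqref{sums} and \eqref{KW}, we find
\begin{equation}\label{ebound}
|\mathfrak e|\le CVW^p\omega\quad\text{in }\R^N.
\end{equation}
By \eqref{kato3}, the complement of the cores contributes at most $CV^2(R^{-1/2}+o(1))$ to \eqref{density}. On the $i$-th core, \eqref{core} gives
\[
\mathfrak e=\frac{1-K}{p+1}U_i^{p+1}-\frac12V_iU_i^p+o(VU_i^p).
\]
Together with \eqref{core} and \eqref{moments}, this proves that $E=o(V^2)$.

Now let $\partial$ be $t_i\partial_{t_i}$ or $\partial_{z_i}$. Since $(-\Delta)^m\partial U_i=pU_i^{p-1}\partial U_i$, formula \eqref{dF} becomes
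\begin{equation}\label{dF2}
\partial F=-\int\Big[\bl+\bN(\phi)+p(KW^{p-1}-U_i^{p-1})\phi\Big]\partial U_i-t_i\sum_\alpha c_{i\alpha}\int\partial\big(pU_i^{p-1}Z_{i\alpha}\big)\phi.
\end{equation}
By \eqref{almost}, Lemma \ref{error} and Proposition \ref{solve}, this equals $-\int\bl\,\partial U_i+o(t_iV)$. By \eqref{kato3}, the complement of the $i$-th core contributes at most $Ct_iV(R^{-1/2}+o(1))$. On that core,
\[
\bl=(K-1)U_i^p+pU_i^{p-1}V_i+o(VU_i^{p-1}).
\]
Using \eqref{core} and differentiating \eqref{moments}, we obtain $\partial F=\partial M+o(t_iV)$.
\end{proof}

\begin{lemma}\label{A2}
Consider two admissible configurations, with all $t_j>0$, which differ only in $(x_i,t_i,z_i)$. If they remain admissible when $t_i$ is replaced by $0$, then their values of $E$ differ by $o(V^2/k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{A1}, decreasing $t_i$ to zero changes $E$ by $o(\bar tV)=o(V^2/k)$. So it is enough to show that, for fixed $k$, the limit of $E$ as $t_i\to0$ does not depend on $(x_i,z_i)$.

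Let $W'=\sum_{j\ne i}U_j$. As $t_i\to0$, the quantities $\|\phi\|_*$ and $|c|$ stay bounded, and $t_iZ_{i\alpha}\to0$ away from $x_i$. The source term in \eqref{proj} is bounded by $CVW^{p-1}\omega$, which converges to $CV(W')^{p-1}\omega$ in $L^1$ and locally uniformly away from $x_i$. So every sequence $t_i\to0$ has a subsequence along which $\phi$ converges locally uniformly away from $x_i$. The limit solves \eqref{proj} for $W'$ and lies in the corresponding set $\mathcal A$. By Proposition \ref{solve}, it is uniquely determined by $W'$.

Since $W^p\to(W')^p$ in $L^1$, the bound \eqref{ebound} allows us to pass to the limit in \eqref{density}. Thus the limit of $F-kS$ depends only on $W'$. The same is clearly true of $M$.
\end{proof}

\begin{lemma}\label{A3}
Let $\varphi_\tau$ be a curve of diffeomorphisms of $\Sigma$ with $\varphi_0=\mathrm{id}$, taken from a family which is bounded in $C^\infty([-1,1]\times\Sigma)$. Regard $E(\varphi_\tau\bx,\bt,\bz)$ as a function of $\tau$ and of $\zeta=(\log t_j,z_j)_j\in\R^{2k}$. Then at $\tau=0$, uniformly in $i$,
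\[
|\partial_\tau E|+|\partial_\tau^2E|=o(V^2),\qquad|\partial_\tau\partial_{\zeta_i}E|+\sum_j|\partial_{\zeta_i}\partial_{\zeta_j}E|=o(V^2/k).
\]
\end{lemma}

\begin{proof}
Fix an admissible base point $(\bx,\zeta^0)$, and mark the objects attached to it with the superscript $0$.

\textbf{Step 1. Pulling back.} Let $\chi\in C_c^\infty(-h_0,h_0)$ take values in $[0,1]$ and equal $1$ near $0$. Extend $\varphi_\tau$ by
\[
\Psi_\tau(x+h\bn(x))=\varphi_{\chi(h)\tau}(x)+h\bn(\varphi_{\chi(h)\tau}(x)),
\]
and by the identity outside the tubular neighbourhood. By $(\mathbf K)$, the map $\tau\mapsto K_\tau=K\circ\Psi_\tau$ is $C^2$ with values in $L^\infty$. The configuration $(\varphi_\tau\bx,\bt,\bz)$ has centres
\[
\xi_j=\Psi_\tau(x_j)+r_jz_jL_j\bn(x_j),\qquad L_j=D\Psi_\tau(x_j).
\]
Change variables by $\Psi_\tau$ in \eqref{proj}, \eqref{density} and \eqref{dF2}. Then $K$ becomes $K_\tau$, and the functions $U_j$ and $Z_{j\alpha}$ are composed with $\Psi_\tau$. The kernel of $G$ becomes $\gamma|\Psi_\tau y-\Psi_\tau y'|^{-s}$, and $dy$ becomes $\det D\Psi_\tau\,dy$. Since $L_j$ preserves normal components, we also have
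\begin{equation}\label{Mpull}
M=\sum_j\frac{a(\varphi_\tau x_j)}{p+1}\int|y\cdot\bn(x_j)|^l\,\widetilde U_j^{p+1}\det L_j\,dy-\frac B2\sum_{i\ne j}\frac{t_it_j}{|\Psi_\tau x_i-\Psi_\tau x_j|^s},
\end{equation}
where $\widetilde U_j(y)=U_{0,1/r_j}\big(L_j(y-r_jz_j\bn(x_j))\big)$.

In all these formulas, replace $\Psi_\tau$, $K_\tau$ and $a(\varphi_\tau x_j)$ by their Taylor polynomials of degree two in $\tau$. We denote these by $\hat\Psi_\tau$, $\hat K_\tau$ and $\hat a_j(\tau)$, and we call the resulting remainder $\hat E(\tau,\zeta)$. The data change by $o(\tau^2)$, in $C^1$ for $\Psi_\tau$ and in $L^\infty$ for $K_\tau$. For fixed $k$, the implicit function theorem gives $\hat E-E=o(\tau^2)$, uniformly for real $\zeta$ near $\zeta^0$. So $E$ and $\hat E$ have the same derivatives up to order two at $(0,\zeta^0)$.

\textbf{Step 2. Complex parameters.} Let $(\tau,\zeta)$ lie in the complex polydisc
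\[
|\tau|<\eta_0,\qquad\max_j|\zeta_j-\zeta_j^0|<\eta_0.
\]
In the kernels and in the bubbles, read $|v|^2$ as $\sum_\alpha v_\alpha^2$. We have
\[
\hat\Psi_\tau y-\hat\Psi_\tau y'=y-y'+O(\eta_0|y-y'|),\qquad
\hat\Psi_\tau y-\xi_j=y-\xi_j^0+O\big(\eta_0(r_j^0+|y-\xi_j^0|)\big).
\]
Hence the kernel, the Jacobian, each $U_j$, and therefore $W$, are holomorphic in $(\tau,\zeta)$. Each of them equals $1+O(\eta_0)$ times its value at the base point. Moreover,
\[
|Z_{j\alpha}-Z_{j\alpha}^0|\le C\eta_0U_j^0,\qquad|\hat K_\tau-K|\le C\eta_0,\qquad|\hat K_\tau-1|\le C\min\{1,\operatorname{dist}(y,\Sigma)^l\}.
\]
By \eqref{tU} and \eqref{kato1}, the operator $\mathcal L$ differs from $\mathcal L^0$ by $O(\eta_0)$ in norm. We fix $\eta_0$ small and independent of $k$, so that $\mathcal L^{-1}$ is holomorphic and uniformly bounded.

Define $\mathcal A$ using $W^0$ and complex valued functions. For $\phi\in\mathcal A$ we have $|W+\phi-W^0|\le W^0/2$. So the power $(W+\phi)^p$ is holomorphic and obeys the same Taylor estimates as before. The proofs of \eqref{almost}, Lemma \ref{error} and Proposition \ref{solve} use only these estimates, the bound on $\mathcal L^{-1}$, and bounds on absolute values from Appendix \ref{appB}, which we apply at the base point. They therefore give a solution $(\phi,c)$ with $\|\phi\|_*+|c|\le CV$ on the whole polydisc. It is holomorphic, being a uniform limit of holomorphic iterates.

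Formulas \eqref{density} and \eqref{Mpull} now extend $\hat E$ holomorphically. Formula \eqref{dF2} holds for real parameters, where the problem is the original one with coefficient $\hat K_\tau\circ\hat\Psi_\tau^{-1}$. By the identity theorem it holds on the polydisc.

\textbf{Step 3. Estimates.} Outside the cores, the bounds in the proof of Lemma \ref{A1} are unchanged. On the $i$-th core, the functions $U_i$ and $\partial U_i$ differ from $\widetilde U_i(y-x_i)$ and $\partial\widetilde U_i(y-x_i)$ by $o(U_i^0)$. The Jacobian there is $\det L_i+o(1)$. The expansions \eqref{core} hold with $\hat a_i(\tau)$ in place of $a(x_i)$, and with $\hat\Psi_\tau x_i-\hat\Psi_\tau x_j$ in place of $x_i-x_j$. Finally,
\[
c_{N,m}\int\widetilde U_i^p\det L_i\,dy=Bt_i
\]
by analytic continuation. So the cores produce the terms of \eqref{Mpull} and their derivatives, as in Lemma \ref{A1}. We conclude that, on the polydisc,
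\[
|\hat E|=o(V^2),\qquad|\partial_{\zeta_i}\hat E|=o(V^2/k).
\]

If $g$ is holomorphic on a polydisc of radius $\eta_0$, in any number of variables, then $\sum_j|\partial_jg|\le\eta_0^{-1}\sup|g|$ at the centre. This is Cauchy's estimate on a complex line whose direction has suitable entries of modulus one. Apply it to $g=\partial_{\zeta_i}\hat E$, and apply the usual Cauchy estimates to $\tau\mapsto\hat E(\tau,\zeta^0)$. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{expansion}]
We have $\mathcal R=E/(B\mathcal EV^2)$. Part (iii) is Lemma \ref{A2}. The bounds on $\mathcal R$, $\partial_{\theta_i}\mathcal R$ and $\partial_{z_i}\mathcal R$ follow from Lemma \ref{A1}.

Let $|\dot\beta|^2+\|v\|^2+\|w\|^2=1$, and move along the line $(\beta+\tau\dot\beta,\theta+\tau v,\bz+\tau w)$. The points move by $\varphi_\tau=\psi_{\beta+\tau\dot\beta}\circ\psi_\beta^{-1}$. Since $a\in C^2$, the curve $\zeta(\tau)$ satisfies
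\[
\sum_j\big(|\dot\zeta_j|^2+|\ddot\zeta_j|\big)\le Ck\qquad\text{at }\tau=0.
\]
The norm of a symmetric matrix is at most its largest absolute row sum. So the chain rule and Lemmas \ref{A1} and \ref{A3} show that the first two derivatives of $E$ along the line are $o(V^2)$. This gives (ii) and the bound on $\partial_\beta\mathcal R$.
\end{proof}

\section{Basic estimates and lemmas}\label{appB}

In the first two lemmas the configuration is admissible. In pointwise estimates, $x_i$ denotes a point of the configuration nearest to $y$. Put $r_*=\frac14(C_0k)^{-1/s}$. Then
\[
|x_i-x_j|\ge4r_*\quad(i\ne j),\qquad r_j/r_*\le C(\bar tV)^{1/s}\to0.
\]

\begin{lemma}\label{B1}
We have
\begin{gather}
\sum_{j\ne i}|y-x_j|^{-s}\le Ck\,\omega,\qquad\sum_{j\ne i}U_j\le CV\omega,\qquad V\omega\le CW,\label{sums}\\
\sum_jt_jU_j\le C\Big[\Big(1+\frac{|y-x_i|}{r_i}\Big)^{-s}+o(1)\Big]\omega.\label{tU}
\end{gather}
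On the $i$-th core, $V=o(U_i)$. Moreover, for any two distinct indices,
\begin{equation}\label{inter}
\int U_i^pU_j\le Ct_it_j|x_i-x_j|^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $U_j\asymp t_j(r_j+|y-x_j|)^{-s}$, and $|y-x_j|\ge\frac12|x_i-x_j|$ for $j\ne i$. With \eqref{adm}, this gives \eqref{sums} and \eqref{tU} for bounded $y$. For large $y$ they are immediate. On the core, $U_i\ge C_R^{-1}t_i^{-1}$. Finally,
\[
\int U_i^pU_j\le Ct_j\,G(U_i^p)(\xi_j)=Ct_jU_i(\xi_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{B2}
For fixed $R\ge1$,
\begin{align}
G(W^{p-1}\omega)&\le C\Big[\Big(1+\frac{|y-x_i|}{r_i}\Big)^{-1/2}+o(1)\Big]\omega,\label{kato1}\\
G\big(W^{p-1}\omega\,\mathbf 1_{\R^N\setminus B(x_i,Rr_i)}\big)&\le C\big(R^{-1/2}+o(1)\big)\omega.\label{kato2}
\end{align}
For every index $i$,
\begin{equation}\label{kato3}
\int U_iW^{p-1}\omega\le Ct_i,\qquad\int_{\R^N\setminus B(x_i,Rr_i)}U_iW^{p-1}\omega\le Ct_i\big(R^{-1/2}+o(1)\big).
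\end{equation}
Consequently, let $|g|\le C$. If $g=o(1)$ on all the cores, for each fixed $R$, then $\|G(gW^{p-1}\omega)\|_*=o(1)$. If this holds on the $i$-th core, then $\int U_i|g|W^{p-1}\omega=o(t_i)$.
\end{lemma}

\begin{proof}
Outside the balls $B(x_j,r_*)$ we have $W\le CV\omega$. Hence
\[
W^{p-1}\omega\le CV^{p-1}\omega^p+C\sum_jf_j,\qquad f_j=\frac{r_j^{1/2}\,\mathbf 1_{B(x_j,r_*)}}{(r_j+|y-x_j|)^{2m+1/2}}.
\]
The first term has potential $O(V^{p-1}\omega)$. Since $s>\frac12$,
\[
\int f_j\le C(r_j/r_*)^{1/2}r_*^s=o(1/k).
\]
For $j\ne i$ we have $|y-x_j|\ge2r_*$, so \eqref{sums} gives $\sum_{j\ne i}Gf_j=o(1)\omega$. For large $|y|$, the same bound holds for $Gf_i$.

For bounded $y$, we estimate $Gf_i$ by rescaling the elementary inequality (see \cite[Lemma 2.2]{GL})
\[
G\big((1+|\cdot|)^{-2m-1/2}\big)(y)\le C(1+|y|)^{-1/2}.
\]
At the scale $r_i$ this gives \eqref{kato1}, and at the scale $Rr_i$ it gives \eqref{kato2}. Evaluating both at $y=x_i$ and using $U_i\le Ct_i|\cdot-x_i|^{-s}$, we get \eqref{kato3}. The last two statements follow by splitting the integrals at the boundary of the $i$-th core.
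\end{proof}

The last lemma is a form of the classical convergence theorem for configurations of asymptotically minimal energy \cite{La,BHS}. We use the notation of Section \ref{sec3}.

\begin{lemma}\label{B3}
Every sequence of configurations with $k\to\infty$ satisfies $\liminf Q(\bx)\ge1$. If the sequence is optimal, then the following hold.
\begin{itemize}
\item[(i)] $\frac1k\sum_j\delta_{x_j}\rightharpoonup\mu$, and $P_i(\bx)\ge P_\mu(x_i)-o(1)$ uniformly in $i$.
\item[(ii)] If $\frac13\le w_j\le2$ and $\|w-1\|\to0$, then uniformly in $i$,
\[
\frac13(P_i-1)-o(1)\le\frac1k\sum_{j\ne i}\Gamma(x_i,x_j)w_j-1\le2(P_i-1)+o(1).
\]
\item[(iii)] Let $\frac1k\sum_jv_j\delta_{x_j}\rightharpoonup f\mu$ and $\frac1k\sum_jv_j'\delta_{x_j}\rightharpoonup f'\mu$. Assume either that the $v_j$ and $v_j'$ are uniformly bounded, or that $\|v\|+\|v'\|\le C$ and $\max_iP_i\le1+o(1)$. Let $|\Theta_k|\le C\Gamma$, and let $\Theta_k$ converge locally uniformly off the diagonal to a continuous kernel $\Theta$. Then
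\[
\frac1{k^2}\sum_{i\ne j}\Theta_k(x_i,x_j)v_iv_j'\to\iint\Theta(x,x')f(x)f'(x')\,d\mu\,d\mu.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The kernel $\Gamma_L=\min\{\Gamma,L\}$ is continuous. Since $\rho$ is bounded, $\int\Gamma_L(\cdot,x')\,d\mu(x')\to P_\mu$ uniformly as $L\to\infty$.

Let $\mu'$ be a weak limit of the empirical measures. Using $\Gamma_L$ and letting $L\to\infty$, we get $\liminf Q\ge\iint\Gamma\,d\mu'd\mu'$ along the corresponding subsequence. If the right side is finite, it equals
\[
2\int P_\mu\,d\mu'-1+\iint\Gamma\,d(\mu'-\mu)\,d(\mu'-\mu).
\]
The Riesz kernel is strictly positive definite on signed measures of finite energy \cite{La}, and hence so is $\Gamma$. So this quantity is at least $1$, with equality only if $\mu'=\mu$. This proves the first assertion and the convergence in (i).

Next, let the $w_j\ge0$ be bounded, with $\|w-w_*\|\to0$ for a constant $w_*$. The same truncation gives
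\[
\frac1k\sum_{j\ne i}\Gamma(x_i,x_j)w_j\ge w_*P_\mu(x_i)-o(1)\qquad\text{uniformly in }i.
\]
The weights $1$ give the rest of (i). The weights $w_j-\frac13$ and $2-w_j$ give (ii).

For (iii), cut off $\Theta_k$ continuously inside the set $\{\Gamma\ge2L\}$, where $\Gamma\le2(\Gamma-\Gamma_L)$. The part away from the diagonal passes to the limit by weak convergence. The part near the diagonal is at most
\[
\frac C{k^2}\sum_{i\ne j}(\Gamma-\Gamma_L)(x_i,x_j)\,|v_i||v_j'|.
\]
For bounded weights this is at most $C(1-\iint\Gamma_L\,d\mu\,d\mu)+o(1)$. In the other case, the Schur test bounds it by a constant times
\[
\max_i\frac1k\sum_{j\ne i}(\Gamma-\Gamma_L)(x_i,x_j)\le1-\min_{x\in\Sigma}\int\Gamma_L(x,x')\,d\mu(x')+o(1).
\]
Both bounds tend to zero as $k\to\infty$ and then $L\to\infty$. By the Schur test again, so does the part of the limiting integral near the diagonal.
\end{proof}

\end{document}
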